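# The growing modes of spinning Gauss-Bonnet black holes at the onset of spontaneous scalarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr black holes are known to develop a tachyonic instability when a scalar field has a negative coupling $\eta$ to the Gauss-Bonnet invariant and the spin $\bar a\equiv a/M$ is large enough. The critical value $\bar a_{\rm crit}=1/2$ was obtained for axisymmetric modes at infinite coupling. In this paper we determine the whole unstable spectrum near this point, for all azimuthal numbers $m$. We first prove that, for $\bar a\le0.74$ and large $|\eta|$ outside exponentially narrow intervals, the number of growing modes in each sector equals the number of synchronized scalar clouds that occur at weaker coupling. We then show that the growing modes appear in pairs on the lines
$$\bar a=\frac12+\frac{2n+|m|+1+q(2k+1)}{8q^2}\,\frac{M}{\sqrt{-\eta}}+o\Big(\frac M{\sqrt{-\eta}}\Big),\qquad q\equiv\sqrt{2\sqrt3-3},$$
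where $n,k=0,1,2,\dots$. We obtain their limiting complex frequencies in closed form and prove that no other mode grows. At fixed spin, the total number of growing modes is asymptotic to an explicit multiple of $|\eta|^{3/2}$.

## I. Introduction

Classical no-hair theorems forbid static, minimally coupled scalar fields outside black holes [1]. A coupling $f(\phi){\cal G}$ to the Gauss-Bonnet invariant evades these theorems. It gives the field an effective squared mass $-\eta{\cal G}$, which can destabilize the bald solution [2].

For $\eta<0$ the instability requires rotation, as Dima, Barausse, Franchini and Sotiriou found numerically [3]. Hod [4] then argued, by projecting the axisymmetric equation onto a single spherical harmonic of large degree, that the critical spin at infinite coupling is
$$\bar a_{\rm crit}=\tfrac12 .\tag{1}$$
This is the spin at which ${\cal G}$ first becomes negative outside the horizon. Time evolutions supported (1) and gave numerical threshold curves for $m=0,1,2$ [5], and the scalarized black holes were constructed numerically [6,7]. The dependence of the axisymmetric threshold on a large but finite coupling has also been treated analytically [8].

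These works leave open which modes grow, how fast they grow, and how many there are. For $m\neq0$ the equation is neither separable nor self-adjoint. Even a non-negative short-range potential can cause a superradiant instability on Kerr [9], so the sign of ${\cal G}$ does not decide the matter. Time evolutions, for their part, cannot exclude very slow growth.

The main goal of this paper is to answer these questions rigorously at large coupling. We count the growing modes in every sector (Theorem 1), derive the complete unstable spectrum near (1) (Theorem 2), and obtain the total number of growing modes at fixed spin (Theorem 3).

Several ideas come from earlier work. The link between growing modes and clouds with $\omega=m\Omega_H$ is familiar for massive fields [10], and the energy of the horizon Killing field has been used to decide stability in anti-de Sitter space [11]. Our estimates adapt the Morawetz and redshift multipliers [12] and the principle that superradiant frequencies are not trapped [13]. Related currents appear in [14].

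## II. Description of the system

The theory has the action [3,4]
$$S=\frac12\int d^4x\sqrt{-g}\Big[R-\frac12\nabla_\alpha\phi\nabla^\alpha\phi+f(\phi){\cal G}\Big],\qquad f=\tfrac12\eta\phi^2+O(\phi^3),\quad \eta<0 .$$
On a Kerr background the linearized scalar field decouples from the metric perturbations and obeys $\nabla^\nu\nabla_\nu\phi=-\eta{\cal G}\phi$.

We use Boyer-Lindquist coordinates and units in which $r_+=1$. Then $2M=1+a^2$ and $\Delta=(r-1)(r-a^2)$. The angular velocity and surface gravity of the horizon are
$$\Omega=\frac{a}{1+a^2},\qquad \kappa=\frac{1-a^2}{2(1+a^2)} .$$
We write $X=r^2+a^2$, $\rho^2=r^2+a^2\cos^2\theta$ and $b=a\Omega$. The effective mass is given by $-\eta\rho^2{\cal G}=\Lambda W$, where
$$\Lambda\equiv\frac{48M^2|\eta|}{r_+^4},\qquad W=\frac{w(x)}{r^4},\qquad w(x)=\frac{1-15x^2+15x^4-x^6}{(1+x^2)^5},\qquad x=\frac{a\cos\theta}{r}.\tag{2}$$
The first positive zero of $w$ is $a_0\equiv2-\sqrt3$. The value $a=a_0$ corresponds to $\bar a=1/2$.

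Let $\phi=e^{-i\omega t+im\varphi}R(r,\theta)$ and $D=-(\sin\theta)^{-1}\partial_\theta\sin\theta\,\partial_\theta$. With a prime denoting $\partial_r$,
$$(\Delta R')'+\frac{K^2}{\Delta}R=LR,\qquad K=\omega X-am,\qquad L=D+\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2+\Lambda W.\tag{3}$$
In terms of the co-rotating frequency $z\equiv\omega-m\Omega\equiv\sigma+i\gamma$, this equation reads
$$(\Delta R')'=\big[D+m^2Z+\Lambda W-2zmB-z^2A\big]R,\tag{4}$$
where
$$A=\frac{X^2}\Delta-a^2\sin^2\theta,\qquad B=\Omega\Big[r(r+1)+\frac{a^2(r+1)^2}{r-a^2}\Big]+a(1-b\sin^2\theta),$$
$$Z=\Big(\frac1{\sin\theta}-b\sin\theta\Big)^2-\Omega^2u(r),\qquad u(r)=\frac{(r-1)(r+1)^2}{r-a^2}.$$
These functions satisfy $A\ge1$, $B>0$ and
$$\Omega A-B=\frac{2Mar}{\Delta}>0,\qquad Z+\frac{B^2}A=\frac{\rho^4}{\Delta A\sin^2\theta}>0.\tag{5}$$

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the product and norm of $L^2(\sin\theta\,d\theta)$. We abbreviate $\langle O\rangle\equiv\langle R,OR\rangle$ and $\|R\|_{\rm in}^2\equiv\int_1^2\|R\|^2dr$.

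A *growing mode* is a nonzero solution with $\gamma>0$ and finite energy,
$$\int_1^\infty\big(\Delta\|R'\|^2+\langle D+m^2\sin^{-2}\theta+A\rangle\big)dr<\infty .$$
Let $N_m$ be the number of growing modes, counted with algebraic multiplicity. Complex conjugation gives $N_{-m}=N_m$.

On the region $1<r<2$ we define the quadratic forms
$${\cal H}_0=\int_1^2\big(\Delta\|R'\|^2+\langle D+m^2Z\rangle\big)dr,\qquad {\cal H}={\cal H}_0+\Lambda\int_1^2\langle W\rangle dr,$$
$${\cal A}=\int_1^2\langle A\rangle dr,\qquad {\cal B}=\int_1^2\langle B\rangle dr .$$
For $m\ne0$ and the spins considered below, ${\cal H}_0$ is positive and defines a norm $\|\cdot\|_0$. Functions that vanish near the horizon are dense in this norm, as a logarithmic cutoff shows. The embedding into $L^2$ is compact. Hence ${\cal H}$ is represented by $1-\Lambda{\cal K}$, with ${\cal K}$ compact and self-adjoint.

Let $\Lambda_{m1}\le\Lambda_{m2}\le\cdots$ be the reciprocals of the positive eigenvalues of ${\cal K}$. At these *cloud couplings*, Eq. (4) has a regular synchronized solution ($z=0$) on $1<r<2$ with $R'=0$ at $r=2$. The number of cloud couplings below $\Lambda$ is the Morse index of ${\cal H}$, that is, its number of negative directions.

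## III. The number of growing modes in the large-coupling regime

In this section we reduce the counting of growing modes to the self-adjoint cloud problem.

**Theorem 1.** *There are constants $c_0,\Lambda_0>0$ with the following property. Let $0<a/r_+\le4/9$ (that is, $\bar a\le72/97\simeq0.742$), $\Lambda\ge\Lambda_0$ and $m\neq0$. If $|\Lambda-\Lambda_{mj}|\ge e^{-c_0\sqrt\Lambda}$ for all $j$, then*
$$N_m=\#\{j:\Lambda_{mj}<\Lambda\}.\tag{6}$$

We take $m\ge1$ and put $\nu^2=m^2+\Lambda$. The positive constants $c,C$ may change from line to line, but do not depend on $a,m,\Lambda$ or the frequency.

### A. Properties of the background

With $y=x^2$,
$$-xw_x=\frac{2y(20-90y+48y^2-2y^3)}{(1+y)^6},\qquad 5w+xw_x=\frac{5-110y+180y^2-26y^3-y^4}{(1+y)^6}.\tag{7}$$
The first expression is non-negative for $|x|\le4/9$. The second is positive for $|x|\le2/9$, since its numerator decreases there and exceeds $0.003$ at the endpoint. Because $4/15<a_0$, we also have $W\ge c/r^4$ for $r\ge5/3$.

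Next, $Z\ge(1+a^2)^{-2}(\sin^{-2}\theta-a^2u)$. The function $u$ increases, and $a^2u(2)\le72/73$. Hence, for a small fixed $\epsilon>0$,
$$Z\ge c/\sin^2\theta\qquad(1\le r\le2+2\epsilon).\tag{8}$$

Finally, $B$ increases with $r$, and
$$\Theta\equiv\frac{2B}\Omega-A=X+2Mr-a^2\sin^2\theta-\frac{4M^2r(2-r)}{\Delta}$$
increases on $1<r\le2$. At $r=4/3$, the inequality $\Theta\ge0$ follows from $a^4+\frac53a^2\le\frac{10}{27}$, which holds for $a\le4/9$. Thus $\Theta\ge0$ for all $r\ge4/3$.

### B. Deformation to a self-adjoint problem

Let ${\cal P}_{\rm ext}$ be the quadratic form of (4) on $r>2$. For $\gamma>0$,
$${\rm Re}(i\bar\omega{\cal P}_{\rm ext})=\gamma\int_2^\infty\Big(\Delta\|R'\|^2+\Big\langle D+m^2\Big(\frac1{\sin^2\theta}-\frac{a^2}\Delta\Big)+\Lambda W+|\omega|^2A\Big\rangle\Big)dr$$
is coercive. Boundary data at $r=2$ therefore extend uniquely to a finite-energy exterior solution. Let ${\cal M}$ be the value of ${\cal P}_{\rm ext}$ on this extension. It is holomorphic in $z$.

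Consider the family
$${\cal P}_{s,\tau}(z)={\cal H}-2zsm{\cal B}-z^2{\cal A}+\tau{\cal M}.\tag{9}$$
We first lower $\tau$ from 1 to 0 at $s=1$, and then lower $s$ from 1 to 0 at $\tau=0$. The form ${\cal P}_{1,1}$ is a Schur complement of the full problem, so its zeros are the growing modes, with their multiplicities.

Each member of the family is Fredholm of index zero for $\gamma>0$. To see this, multiply the test function by a phase with positive real part that equals $i\bar z/|z|$ near $r=1$ and $i\bar\omega/|\omega|$ near $r=2$. The real part of the resulting form is coercive up to a compact term.

Let $R$ be a null vector, extended to $r>2$. We take the imaginary and real parts of ${\cal P}_{s,\tau}[R]=0$, as in Howard's semicircle theorem [15]. The imaginary part gives $\sigma=-sm\int\langle B\rangle/\int\langle A\rangle$, where the region $r>2$ is included with weight $\tau$. With the same weights, the real part gives $|z|^2\int\langle A\rangle\le-\int\langle m^2Z+\Lambda W\rangle$. By (5),
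$$-sm\Omega\le\sigma\le0,\qquad |z|^2\le m^2\Omega^2+C\Lambda.\tag{10}$$

We use the Gohberg-Sigal theorem [16]: if a holomorphic Fredholm family of index zero is deformed continuously and stays invertible on a closed contour, then the total multiplicity of its zeros inside the contour is constant.

The endpoint ${\cal P}_{0,0}={\cal H}-z^2{\cal A}$ is a self-adjoint eigenvalue problem for $z^2$. Its zeros with $\gamma>0$ are counted by the Morse index of ${\cal H}$, which is the right side of (6). By (10), it remains only to **exclude zeros with $0<\gamma<\gamma_0$ along the deformation**, for some $\gamma_0>0$ that may depend on $a,m,\Lambda$.

Suppose that $R$ is a null vector with such a small $\gamma$. It solves (4) with $B$ replaced by $sB$. The real part of the potential in that equation is
$$V=m^2Z+\Lambda W+\sigma^2\Theta+2\big(sm|\sigma|-\sigma^2/\Omega\big)B+\gamma^2A .\tag{11}$$
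By (10), the coefficient of $B$ is non-negative. Section III A then shows that there is a barrier:
$$V\ge c\,(m^2\sin^{-2}\theta+\Lambda)\qquad(5/3\le r\le2+2\epsilon).\tag{12}$$
We write $E(r)=\|R'\|^2+\langle D+m^2\sin^{-2}\theta+\Lambda\rangle$.

### C. The exterior region

We show that, when $\tau>0$ (so that $s=1$) and $\Lambda$ is large,
$$|{\cal M}[R]|\le C\,{\rm Re}\,{\cal M}[R].\tag{13}$$

Put $Q=R'-iKR/\Delta$, so that $(\Delta Q)'=-iKQ-iK'R+LR$. Split $L=L_1+iL_2$ into Hermitian parts. Then $L_1\ge0$ and $L_2=O(\gamma m)$. Write ${\rm Re}\,\omega=pm\Omega$, where $0\le p\le1$ by (10). The current
$$J_{\rm ext}=(r-1)\big(\Delta\|Q\|^2-\langle L_1\rangle\big)+2\Delta\,{\rm Re}\langle R,Q\rangle$$
obeys
$$\begin{aligned}J_{\rm ext}'={}&(r-1)(r+1-2a^2)\|Q\|^2+\langle L_1-(r-1)\Lambda W'\rangle+4m\big[p\Omega(r+a^2)-a\big]{\rm Im}\langle R,Q\rangle\\&+\gamma\Big[2X(r-1)\Big(\|Q\|^2+\frac{\langle L_1\rangle}\Delta\Big)+4r(r-1){\rm Re}\langle R,Q\rangle+4r\|R\|^2\Big]\\&+2(r-1){\rm Re}\langle Q,iL_2R\rangle .\end{aligned}\tag{14}$$

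The second line is non-negative by the Cauchy-Schwarz inequality. In the first line, Eq. (7) gives, for $r\ge2$,
$$W-(r-1)W'=r^{-5}\big[w+(r-1)(5w+xw_x)\big]\ge cr^{-5}.$$
The rest of $L_1$ is at least $m^2(1-pb)^2-\gamma^2a^2$. The cross term is dominated, with a fixed margin, because
$$2\,|p\Omega(r+a^2)-a|\le\tfrac89(1-pb)\sqrt{(r-1)(r+1-2a^2)} .$$
The left side of this inequality is convex in $p$ and the right side is linear. At $p=0$ and $p=1$ it follows from $2a\le8/9$. The last line of (14) is absorbed for small $\gamma$. Hence
$$J_{\rm ext}'\ge c\big(r^2\|Q\|^2+(m^2+\Lambda r^{-5})\|R\|^2\big).$$

Finite energy implies that $J_{\rm ext}\to0$ along a sequence $r\to\infty$. Also $|J_{\rm ext}|\le CE$ near $r=2$. Integrating to infinity from a point of $(2,2+\epsilon)$, and averaging over that point, gives
$$\nu^2\int_{2+\epsilon}^{2+2\epsilon}\|R\|^2dr\le C\int_2^{2+\epsilon}E\,dr .$$

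Now test the exterior equation with $\chi^2R$, where $\chi=1$ on $[2,2+\epsilon]$ and $\chi=0$ beyond $2+2\epsilon$. By (12) and the last inequality,
$${\rm Re}\,{\cal M}\ge c\int_2^{2+\epsilon}E\,dr-C\int_{2+\epsilon}^{2+2\epsilon}\|R\|^2dr\ge\frac c2\int_2^{2+\epsilon}E\,dr .$$
A cutoff supported in $[2,2+\epsilon]$ similarly gives $|{\rm Im}\,{\cal M}|\le C\int_2^{2+\epsilon}E\,dr$. This proves (13).

### D. Decay through the barrier

We use an Agmon estimate [17]. Let $\Phi=c_1\nu\max(r-\frac74,0)$ with $c_1$ small, and let $\chi$ rise from 0 at $r=5/3$ to 1 at $r=7/4$. Testing (9) with $\chi^2e^{2\Phi}R$ gives
$$\int_{5/3}^2\Big(\Delta\|(\chi e^\Phi R)'\|^2+\chi^2e^{2\Phi}\langle D+V\rangle-\Delta[(\chi e^\Phi)']^2\|R\|^2\Big)dr+e^{2\Phi(2)}\tau\,{\rm Re}\,{\cal M}=0 .$$
By (12) and (13),
$$\int_{9/5}^2E\,dr+\tau|{\cal M}|\le Ce^{-c\nu}\|R\|_{\rm in}^2.\tag{15}$$

### E. The horizon region

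Put $P=R'+izXR/\Delta$. The quantity $\gamma{\cal A}$ plays the role of the squared amplitude of the field on the horizon. We show that it controls the whole interior:
$$\|P\|_{\rm in}^2+m^2\|R\|_{\rm in}^2\le C\Lambda\,\gamma{\cal A}.\tag{16}$$

The interior equation is
$$(\Delta P)'=izXP+(2irz+{\cal L})R,\qquad {\cal L}=D+m^2Z+\Lambda W-2zsmB+z^2a^2\sin^2\theta .\tag{17}$$
Its Hermitian parts satisfy ${\cal L}_1\ge-C\Lambda$ and ${\cal L}_2=O(\gamma m)$. The function $Y=\langle{\cal L}_1\rangle-\Delta\|P\|^2$ obeys
$$Y'=(\Delta'+2\gamma X)\|P\|^2+\langle{\cal L}_1'\rangle+\frac{2\gamma X}\Delta\langle{\cal L}_1\rangle-2\,{\rm Re}\langle P,i(2rz+{\cal L}_2)R\rangle.\tag{18}$$

*(i) The boundary term at the horizon.* Let $\chi_\delta=\Delta/(\Delta+\delta)$, which satisfies $\chi_\delta'\Delta\le\chi_\delta\Delta'$. Equation (18) gives
$$(\chi_\delta Y)'\ge\gamma X\chi_\delta\|P\|^2-C'\|R\|^2/\Delta,$$
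with $C'$ independent of $\delta$. Since $Y$ is integrable, $\chi_\delta Y\to0$ along a sequence $r\to1$. Integrating and letting $\delta\to0$ shows that $P$ is square integrable.

It follows that $(\Delta\|P\|^2+\|R\|^2)/\Delta$ is integrable, whereas $1/\Delta$ is not. So $\Delta\|P\|^2+\|R\|^2\to0$ along a sequence $r\to1$. On that sequence $\liminf Y\ge0$.

*(ii) The interval $1<r\le4/3$.* In $(r^4Y)'$ the coefficient of $\|P\|^2$ is at least $r^3(r\Delta'-4\Delta)$. We use four bounds.

1. The concave function $r\Delta'-4\Delta$ has endpoint values $1-a^2$ and $4/9$, so it is at least $4/9$.
2. By (7), $(r^4W)'=-xw_x/r\ge0$.
3. We have $(r^4Z)'\ge c$, because
$$a^2(4u+ru')\le a^2\,\frac{(r+1)(6r^2-r-3)}{r-a^2}\le\frac{16}{65}\cdot\frac{133}9<4 .$$
4. We have $(r^4B)'\ge\Omega r^4(6r+5)$. By (10), therefore, $2sm|\sigma|(r^4B)'\ge2\sigma^2r^4(6r+5)$.

Up to terms of order $\gamma$, the cross term in $(r^4Y)'$ is at most $4r^5|\sigma|\,\|P\|\,\|R\|$. Bounds 1 and 4 dominate it with a fixed margin, since $\frac49(6r+5)>2r^3$ on this interval. Thus
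$$(r^4Y)'\ge c\big(\|P\|^2+m^2\|R\|^2\big)-C\Lambda\gamma\langle A\rangle.\tag{19}$$

*(iii) The interval $4/3\le r\le2$.* Put $v=r-\frac43$, $\ell=\frac53-r$ and $g=256/27$. For $r\le5/3$ define
$$F=g\,\ell\,(1+6v),\qquad h=18gv .$$
For $r\ge5/3$ set $F=0$ and $h=6g$. Note that $F=r^4$ and $h=0$ at $r=4/3$. The current
$$J_{\rm in}=F\big(\langle D+V\rangle-\Delta\|R'\|^2\big)+h\Delta\,{\rm Re}\langle R,R'\rangle$$
obeys
$$J_{\rm in}'=\big[F\Delta'+(h-F')\Delta\big]\|R'\|^2+(F'+h)\langle D+V\rangle+F\langle V'\rangle+\big[h'\Delta\,{\rm Re}\langle R,R'\rangle+O(\gamma m)\|R\|\|R'\|\big].$$
For $r\ge5/3$ this is coercive by (12).

For $r\le5/3$ the coefficient of $\|R'\|^2$ is $F\Delta'+g(30v-1)\Delta$. This is clearly positive for $v\ge1/30$. For $v\le1/30$ it is positive because $F\ge g/3$ and $\Delta'>3\Delta$. The next two terms equal $g(1+6v)\langle D+V+\ell V'\rangle$.

On this interval $B$ and $\Theta$ are non-negative and increasing. Moreover $Z$ is concave in $r$, since $u''=2-2(1-a^2)(1+a^2)^2/(r-a^2)^3>0$. Equations (8) and (11) then give, for small $\gamma$,
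$$V+\ell V'\ge cm^2+\Lambda(W+\ell W').$$

We claim that $W+\ell W'\ge0$. Where $w\ge0$, this follows from $\ell\le r/4$ and
$$r^4(W+\ell W')=(1-4\ell/r)\,w-(\ell/r)\,xw_x .$$
Where $w<0$, the angle $\alpha=\arctan|x|$ lies between $15^\circ$ and $20^\circ$, and there
$$W''=10\rho^{-6}(3\cos8\alpha-\cos6\alpha)<0 .$$
So $W$ is concave from $r$ up to its zero, which lies below $5/3$. Its tangent line at $r$ is therefore non-negative at $5/3$, as claimed.

For each $a\in[0,4/9]$, the analytic function $W+\ell W'$ vanishes only on a null set. By Rellich compactness, the lowest eigenvalue of the form $\int_{4/3}^{5/3}(\|R'\|^2+\langle D+\Lambda(W+\ell W')\rangle)dr$ tends to infinity with $\Lambda$, uniformly in $a$. This absorbs the term containing $h'$. Since $\|P\|\le\|R'\|+Cm\|R\|$ for $r\ge4/3$, we obtain
$$\int_{4/3}^2J_{\rm in}'\,dr\ge c\int_{4/3}^2\big(\|P\|^2+m^2\|R\|^2\big)dr.\tag{20}$$

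*(iv) Matching.* At the outer end, $J_{\rm in}(2)=-6g\tau\,{\rm Re}\,{\cal M}\le0$. At $r=4/3$,
$$r^4Y-J_{\rm in}=-2r^4\sigma X\,{\rm Im}\langle R,R'\rangle+O(\gamma)\big(\|R\|^2+\|R'\|^2\big).$$
The flux $\Delta\,{\rm Im}\langle R,R'\rangle$ equals $-\tau\,{\rm Im}\,{\cal M}$ at $r=2$, and its derivative is $O(\gamma m)\|R\|^2$. By (15) and interior elliptic regularity, the mismatch at $r=4/3$ is at most
$$(Cme^{-c\nu}+C'\gamma)\|R\|_{\rm in}^2,$$
where $C'$ may depend on $m$ and $\Lambda$. This is absorbed when $\Lambda$ is large and $\gamma$ is small. Adding the integral of (19) to (20), and using (i), proves (16).

### F. Absence of slowly growing modes

We now show that $R$ would have to be an approximate cloud. Multiply the identity
$$(\|R\|^2)'=2\,{\rm Re}\langle R,P\rangle+2\gamma X\|R\|^2/\Delta$$
by $2-r$ and integrate. This gives $\gamma{\cal A}\le C\|R\|_{\rm in}(\|R\|_{\rm in}+\|P\|_{\rm in})$. Together with (16),
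$$\gamma{\cal A}\le C\Lambda\|R\|_{\rm in}^2,\qquad\|P\|_{\rm in}\le C\Lambda\|R\|_{\rm in}.\tag{21}$$
The imaginary part of ${\cal P}_{s,\tau}[R]=0$ is $2\gamma(\sigma{\cal A}+sm{\cal B})=\tau\,{\rm Im}\,{\cal M}$. Since $B$ is bounded on $[1,2]$, Eqs. (15) and (16) give
$$|z|\le C\Lambda(\gamma+e^{-c\nu}).\tag{22}$$

Let $r_*'=X/\Delta$, $\psi=e^{i\sigma r_*}R$ and $\Pi=e^{i\sigma r_*}P$. Then $\Delta\psi'=\Delta\Pi+\gamma X\psi$, and (17) becomes
$$(\Delta\Pi)'=i(z+\sigma)X\Pi+\big[D+m^2Z+\Lambda W+O(m|z|)\big]\psi .$$
Test this equation with $\chi S$. Here $S$ vanishes near the horizon, $\chi=1$ for $r\le9/5$, and $\chi(2)=0$. Since $m\|S\|_{\rm in}\le C\|S\|_0$,
$$|{\cal H}(\chi S,\psi)|\le C\Big[\gamma{\cal A}^{1/2}+\frac{|z|}m\big(\|P\|_{\rm in}+m\|R\|_{\rm in}\big)\Big]\|S\|_0 .$$
By (15), moving $\chi$ from $S$ to $\psi$ costs at most $Ce^{-c\nu}\|R\|_{\rm in}\|S\|_0$. Equation (15) also gives $\|R\|_{\rm in}\le C\|\chi\psi\|_0$. Using (21) and (22), we find
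$$\|(1-\Lambda{\cal K})\chi\psi\|_0\le C\Lambda^2\big(\sqrt\gamma+e^{-c\nu}\big)\|\chi\psi\|_0 .$$

On the other hand, the hypothesis of the theorem gives $\|(1-\Lambda{\cal K})^{-1}\|\le1+\Lambda e^{c_0\sqrt\Lambda}$. If $c_0<c$, $\Lambda$ is large and $\gamma$ is small enough, these two bounds force $R=0$. This proves Theorem 1. ∎

For $\bar a\le1/2$ one has $W\ge0$, so there are no cloud couplings and no mode grows at large coupling.

For $m=0$, Eq. (4) is already self-adjoint, and $N_0$ is the Morse index of the static form on the whole region $r>1$. Since $W>0$ for $r>2$, this index lies between the indices of ${\cal H}$ with Dirichlet and with Neumann conditions at $r=2$.

## IV. The unstable spectrum at the onset of spontaneous scalarization

In this section we solve the cloud problem near the critical spin and locate the growing modes. Define
$$q\equiv\sqrt{2\sqrt3-3}\simeq0.681,\qquad \xi_{mnk}\equiv2n+|m|+1+q(2k+1),$$
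where $m\in\mathbb Z$ and $n,k=0,1,2,\dots$.

**Theorem 2.** *Let $\eta/M^2\to-\infty$ and $\bar a\to1/2$ in such a way that*
$$8q^2\Big(\bar a-\frac12\Big)\frac{\sqrt{-\eta}}M\to\xi,\tag{23}$$
*where $\xi$ is a real number different from every $\xi_{mnk}$. Then, for all sufficiently large couplings, there are exactly two growing modes for each triple $(m,n,k)$ with $\xi_{mnk}<\xi$, and there are no others. One mode of each pair is even and the other is odd under $\theta\to\pi-\theta$. Both frequencies satisfy*
$$M\omega\to\frac{2-\sqrt3}2\,m+\frac{iq}2\,(\xi-\xi_{mnk}).\tag{24}$$

### A. The oscillator at the poles

Put $r=M+d\cosh\zeta$ with $d=(1-a^2)/2$. For fixed $m$ and $\gamma\ge0$,
$${\cal H}+\gamma^2{\cal A}=d\iint\Big[|\partial_\zeta R|^2+|\partial_\theta R|^2+(m^2Z+\gamma^2A+\Lambda W)|R|^2\Big]\sinh\zeta\,\sin\theta\,d\zeta\,d\theta .$$
At $a=a_0$ one has $d=q^2$, $M=2a_0$ and $M\kappa=q^2/2$. Also $w_x(a_0)=-3/(32a_0^3)$.

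Define $\Gamma=\sqrt{3\Lambda}/(8a_0)$. Condition (23) is equivalent to $\Gamma(a-a_0)/a_0\to\xi$. Near the north pole of the horizon, $x\simeq a[1-(\theta^2+d\zeta^2)/2]$. On the region $\zeta,\theta\lesssim\Lambda^{-1/5}$ we therefore have
$$m^2Z=\frac{m^2}{\theta^2}+O(1),\qquad \gamma^2A=\frac{\gamma^2}{\kappa^2\zeta^2}+O(1),\qquad \Lambda W=\Gamma^2(\theta^2+q^2\zeta^2)-2\Gamma\xi+o(\Gamma).$$
In this region the measure is $\zeta\theta\,d\zeta\,d\theta$ up to a factor $1+o(1)$.

The local problem is thus a sum of two planar oscillators. The first has frequency $\Gamma$ and angular momentum $m$. The second has frequency $q\Gamma$ and angular momentum $\gamma/\kappa$.

The usual localization argument [18] justifies this approximation. On $1\le r\le2$ one has $W\ge c(\zeta^2+\sin^2\theta)-C\Lambda^{-1/2}$. Outside the two polar regions the potential is therefore at least $c\Lambda^{3/5}\gg\Gamma$. A partition of unity at the scale $\Lambda^{-1/5}$ costs only $O(\Lambda^{2/5})=o(\Gamma)$. By the min-max principle, the low eigenvalues of ${\cal H}+\gamma^2{\cal A}$ relative to $\|R\|_{\rm in}^2$ are
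$$2\Gamma\Big[\xi_{mnk}+\frac{q\gamma}\kappa-\xi+o(1)\Big],\tag{25}$$
once in each parity sector. This holds with either boundary condition at $r=2$, and is unaffected by adding a bounded potential.

At $\gamma=0$, Eq. (25) gives the Morse index $2\,\#\{(n,k):\xi_{mnk}<\xi\}$. The index is unchanged if $\Lambda$ is multiplied by $1\pm\delta$ with $\delta$ small and fixed. Hence no cloud coupling lies within $\delta\Lambda$ of $\Lambda$.

Since $Z>0$, the lowest cloud coupling increases with $|m|$. Only finitely many sectors therefore need to be examined. Theorem 1 and the remark on $m=0$ now give, for all $m$ simultaneously,
$$N_m=2\,\#\{(n,k):\xi_{mnk}<\xi\}.\tag{26}$$

### B. The complex frequencies

Fix $m\ge0$. On the whole region $r>1$, write (4) as
$$[T-(z+\beta)^2]R=0,\qquad \beta=mB/A\in[0,m\Omega].$$
Here $T$ is the self-adjoint operator on $L^2(A\,dr\sin\theta\,d\theta)$ defined by the form
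$$\int_1^\infty\big(\Delta\|R'\|^2+\langle D+m^2(Z+B^2/A)+\Lambda W\rangle\big)dr .$$
By (5), the part of this form on $r>2$ is positive. Bracketing at $r=2$ and Eq. (25) show that the negative eigenvalues of $T$ converge to $-\gamma_{mnk}^2$, where
$$\gamma_{mnk}=\kappa(\xi-\xi_{mnk})/q>0 .$$
Let $\Pi_-$ be the projection onto the corresponding eigenfunctions.

Let $R$ be one of these eigenfunctions, normalized, with eigenvalue $-\gamma^2$. Let $\chi$ be a fixed cutoff that vanishes near the horizon and equals 1 at large $r$. For large $\Lambda$, $W$ is positive on its support, and
$$\int\chi^2\langle\Lambda W+\gamma^2A\rangle dr\le\int\Delta\chi'^2\|R\|^2dr .$$
A first application shows that $\int\|R\|^2dr=O(1/\Lambda)$ on compact subsets of $r>1$. A second then gives $\int\chi^2\langle A\rangle dr\to0$. Since $\beta=O(r-1)$ at the horizon, $\|\beta\Pi_-\|\to0$.

On the range of $1-\Pi_-$ we have $T\ge0$. Let $z$ lie in a small disc about $i\gamma_{mnk}$, and put $p=\sigma+\beta$. If $C$ is large and the disc is small enough, then
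$${\rm Re}\big[-(1+iC)(z+\beta)^2\big]=\gamma^2-p^2+2C\gamma p\ge\gamma^2/2 .$$
The block of $T-(z+\beta)^2$ on this range therefore has a uniformly bounded inverse. Its Schur complement is the finite matrix $\Pi_-(T-z^2)\Pi_-+o(1)$.

By Rouché's theorem, applied in each parity sector, the required number of modes lies arbitrarily close to $z=i\gamma_{mnk}$. By (26), these are all the growing modes. Finally, $M\Omega\to(2-\sqrt3)/2$ and $M\kappa\to q^2/2$, which gives (24). ∎

### C. The onset lines

Theorem 2 shows that the pair $(m,n,k)$ becomes unstable at
$$\bar a_{mnk}(\eta)=\frac12+\frac{2n+|m|+1+q(2k+1)}{8q^2}\,\frac M{\sqrt{-\eta}}+o\Big(\frac M{\sqrt{-\eta}}\Big).\tag{27}$$
The critical spin (1) is therefore the common limit of infinitely many onset lines. In particular, it is the large-coupling critical spin of every azimuthal sector.

The lowest line is $\bar a\simeq\frac12+0.4528\,M/\sqrt{-\eta}$. It can be compared with the published existence line in Table I of [6], whose coupling is $\lambda^2=-4\eta$:

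| $M/\lambda$ | 0.061 | 0.109 | 0.164 | 0.192 | 0.257 |
|---|---|---|---|---|---|
| $\bar a$ from [6] | 0.556 | 0.601 | 0.652 | 0.679 | 0.734 |
| $\bar a$ from (27) | 0.555 | 0.599 | 0.649 | 0.674 | 0.733 |

Equations (24) and (27) also agree with the finding of [5] that higher $m$ requires a stronger coupling and grows more slowly.

## V. The total number of growing modes

We now fix the spin and let the coupling increase.

**Theorem 3.** *Let $1/2<\bar a\le72/97$. As $\Lambda\to\infty$ outside a set of finite Lebesgue measure,*
$$\sum_{m\in\mathbb Z}N_m\sim\frac{\Lambda^{3/2}}{3\pi}\iint_{W<0}\frac{|W|^{3/2}}{\sqrt{\Delta Z}}\,dr\,d\theta .\tag{28}$$

*Proof.* The sum over $m$ of the Morse indices of ${\cal H}$ is the Morse index of
$$\int_{[1,2]\times S^2}\big(\Delta|\partial_rS|^2+|\partial_\theta S|^2+Z|\partial_\varphi S|^2+\Lambda W|S|^2\big)\sin\theta\,dr\,d\theta\,d\varphi .$$
By (8), its kinetic part is comparable to that of the separable operator $-\partial_r\Delta\partial_r-\nabla^2_{S^2}$.

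Apply Dirichlet-Neumann bracketing at $r=1+\delta$. On the collar $r<1+\delta$, the $j$-th radial eigenvalue ($j=0,1,\dots$) is at least $cj^2/\delta$. The collar therefore contributes at most $C(\sqrt\delta\,\Lambda^{3/2}+\Lambda)$.

On the remaining region the operator is uniformly elliptic. By Weyl's law [19], its index is asymptotic to $(2\pi)^{-3}$ times the phase-space volume of
$$\Delta p_r^2+p_\theta^2+Zp_\varphi^2+\Lambda W<0 .$$
Letting $\delta\to0$ gives the right side of (28). The sector $m=0$ contributes only $O(\Lambda)$.

It follows that there are $O(\Lambda^{3/2})$ cloud couplings below $\Lambda$. The intervals excluded in Theorem 1 therefore have finite total length. Outside them, Eq. (6) gives (28). ∎

As $\bar a\to1/2$, the expansion of Sec. IV A reduces the right side of (28) to
$$\frac{256\,q^5}3\Big(\bar a-\frac12\Big)^3\Big(\frac{-\eta}{M^2}\Big)^{3/2}.$$
This equals $\xi^3/(6q)$, which is also the large-$\xi$ number of modes in Theorem 2.

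## VI. Summary

Earlier work located the onset of spin-induced scalarization at $\bar a_{\rm crit}=1/2$ by studying axisymmetric modes [3,4]. We have determined the complete unstable spectrum at large negative coupling near this point, and counted the growing modes up to $\bar a\simeq0.74$.

1. In every non-axisymmetric sector, the number of growing modes equals the number of synchronized clouds at weaker coupling, Eq. (6). The count includes modes that grow arbitrarily slowly, so there is no additional superradiant instability in this regime.
2. Near the critical spin, the growing modes are born in pairs on the lines (27), all of which tend to $\bar a=1/2$. Their frequencies are given by (24). To leading order they co-rotate with the horizon, and their growth rates are $(\kappa/q)(\xi-\xi_{mnk})$.
3. At fixed spin, the total number of growing modes obeys the law (28).

These results concern the linearized theory at large coupling, and we have not computed the constants $c_0$ and $\Lambda_0$. They do not cover $\bar a>72/97$, nor, for $m\ne0$, the exponentially narrow intervals around the cloud couplings.
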